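\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\un}{\underline{n}}
\newcommand{\um}{\underline{m}}
\newcommand{\us}{\underline{s}}
\newcommand{\uk}{\underline{k}}
\newcommand{\uf}{\underline{f}}
\newcommand{\vt}[1]{\overset{#1}{\cdot}}

\begin{document}
\title{A Gram--Schmidt proof of the $b$-function formula\\ for quivers of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Sugiyama's superposition rule for the
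$b$-functions of several variables of a quiver of type $A$, for every orientation
and every dimension vector. One Gram--Schmidt sweep along the quiver turns all the
fundamental relative invariants into monomials in the same pivots. For the Gaussian
measure the squares of these pivots are independent gamma variables, and their
moments give the factors of the $b$-function.
\end{abstract}

\section*{Introduction}

The identity
\begin{equation}\label{eq:cayley}
 \det(\partial)\det(v)^{s+1}=(s+1)(s+2)\cdots(s+n)\det(v)^{s}
\end{equation}
for $n\times n$ matrices $v$, usually named after Cayley, can be explained as follows.
For the complex Gaussian measure, differentiation is adjoint to multiplication. So for
$s\in\Z_{\ge0}$ the factor on the right is the ratio of the means of $|\det v|^{2s+2}$
and $|\det v|^{2s}$. The Gram--Schmidt process writes $|\det v|$ as the product of the
lengths of independent Gaussian vectors of dimensions $n,n-1,\dots,1$, and the vector of
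dimension $c$ contributes $s+c$ to the ratio. We show that the same argument proves the
main theorem of Sugiyama~\cite{Sugiyama}.

To describe that theorem with little notation, take first the quiver
\[
 Q:\quad \vt{1}\longrightarrow\vt{2}\longrightarrow\cdots\longrightarrow\vt{r}
\]
with an $n_{a+1}\times n_a$ matrix $X_{a+1,a}$ on the $a$-th arrow. Let
$(p_1,q_1),\dots,(p_l,q_l)$ be the pairs $p<q$ such that $n_p=n_q$ and $n_t>n_p$ for
$p<t<q$, and put $f_i=\det(X_{q_i,q_i-1}\cdots X_{p_i+1,p_i})$.

\begin{theorem}[Theorem~\ref{thm:main}, equioriented case]
Let $\sigma_{a,j}(\us)$ be the sum of those $s_i$ for which $p_i\le a<q_i$ and
$j\le n_{p_i}$. Then the $b$-function of $(f_1,\dots,f_l)$ is
\[
 b_{\um}(\us)=\prod_{a=1}^{r-1}\prod_{j\ge1}
 \bigl[\sigma_{a,j}(\us)+n_{a+1}-j+1\bigr]_{\sigma_{a,j}(\um)},
\]
where $[x]_k=x(x+1)\cdots(x+k-1)$ and $[x]_0=1$.
\end{theorem}

The difficulty is that the $f_i$ have variables in common and, for other orientations,
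are determinants of block matrices. We remove it by a unitary change of bases, the same
for all $i$, which makes every matrix of the representation triangular. Each $|f_i|$ then
becomes a product of diagonal entries, one for each edge of its lace diagram
(Lemma~\ref{lem:product}). Superposing the diagrams amounts to multiplying these monomials.

The proof in \cite{Sugiyama} obtains the case of one variable from the decomposition
formula of \cite{SatoSugi}. It then computes the $a$-function, applies M.~Sato's structure
theorem~\cite{Sato}, and finds the remaining constants by localizing to slice
representations. L\H{o}rincz has given two further methods, which also reach quivers not of
type $A$. One uses reflection functors~\cite{Lor1}, and rests on the first fundamental
theorem, the Littlewood--Richardson rule and \eqref{eq:cayley}. The other uses slices and a
multiplicity one property~\cite{Lor2}. For the equioriented case in one variable there are
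also proofs by Capelli identities (Wachi~\cite{Wachi}) and by Grassmann algebra
(Caracciolo--Sokal--Sportiello~\cite{CSS}).

The present proof uses no theorem on $b$-functions, not even \eqref{eq:cayley}, and no
decomposition of $GL_n$-modules. It treats all the $f_i$ at once. We quote only three facts,
which already enter the formulation of the theorem: there is a dense orbit, the $f_i$ are
the fundamental relative invariants, and $\{f_i\ne0\}$ has a unique closed orbit.

Our tools are classical, and we prove what we need of them. The Gaussian inner product is
that of Fischer and Bargmann~\cite{Bargmann}. Its relation to $b$-functions is found in
Igusa~\cite[Chapter~6]{Igusa} and, for several variables, in Amano~\cite{Amano}; there the
integral is expressed through the $b$-function, while we go the other way. The law of the
Gram--Schmidt lengths is Bartlett's decomposition~\cite{Bartlett}, and its iteration along
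a product of Gaussian matrices is familiar from the study of Lyapunov exponents (see
\cite{Forrester}). Triangularizing a chain of matrices is a generalized QR decomposition
in the spirit of De~Moor--Van~Dooren~\cite{DV}. The recursion in Lemma~\ref{lem:product} is
a unitary form of the cut-off operation of \cite[\S3]{Sugiyama}. What we add is the
observation that a single triangular form serves all the relative invariants, and that this
proves the theorem.

Sections~\ref{sec:prelim} and~\ref{sec:inv} fix the setting, and
Section~\ref{sec:statement} states the theorem for any orientation. The triangular form is
constructed in Section~\ref{sec:tri}, and the theorem is deduced in
Section~\ref{sec:proof}.

\bigskip
\noindent{\bf Notation}.
$M(m,n)$ is the space of complex $m\times n$ matrices, and $E$ is an identity matrix. The
transpose of $X$ is ${}^tX$, and its conjugate transpose is $X^*$.

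\section{Preliminaries}\label{sec:prelim}

Let $Q$ be a quiver with vertices $1,\dots,r$ and arrows $1,\dots,r-1$, the arrow $a$
joining $a$ and $a+1$. Write $t(a)$ for its tail and $h(a)$ for its head, and put
$\delta(a)=h(a)-t(a)=\pm1$. For $\un\in\Z_{>0}^r$, the group $GL(\un)=\prod_tGL(n_t)$ acts on
\[
 \Rep(Q,\un)=\bigoplus_{a=1}^{r-1}M(n_{h(a)},n_{t(a)})
 \qquad\text{by}\qquad
 g\cdot\bigl(X_{h(a),t(a)}\bigr)_a=\bigl(g_{h(a)}X_{h(a),t(a)}\,g_{t(a)}^{-1}\bigr)_a .
\]
There are finitely many orbits (Gabriel~\cite{Gabriel}), so one of them is dense.

A \emph{relative invariant} is here a non-zero polynomial $f$ with
$f(g\cdot v)=\chi(g)f(v)$ for a character $\chi$. We use the matrix entries as coordinates,
and identify $\Rep(Q,\un)$ with its dual by means of them. The transpose of the map
$v\mapsto g\cdot v$ is then $v\mapsto{}^tg\cdot v$. Moreover $\chi({}^tg)=\chi(g)$, since
$\chi$ is a product of powers of the $\det g_t$. Hence $f$ is its own dual relative
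invariant, and the chain rule gives
\begin{equation}\label{eq:chain}
 f(\partial)\bigl[P(g\cdot v)\bigr]=\chi(g)\,\bigl(f(\partial)P\bigr)(g\cdot v)
\end{equation}
for every polynomial $P$. For relative invariants $f_1,\dots,f_l$ we write
$\uf^{\us}=\prod_if_i^{s_i}$. Their \emph{$b$-function} is defined, for
$\um\in\Z_{\ge0}^l$, by
\begin{equation}\label{eq:defb}
 \uf^{\um}(\partial)\,\uf^{\us+\um}=b_{\um}(\us)\,\uf^{\us}.
\end{equation}
The existence of such a polynomial $b_{\um}(\us)$ will come out of the proof.

Let $\mu$ be the standard Gaussian probability measure on $\Rep(Q,\un)$. On any Hermitian
space of dimension $c$ this means the measure with density $\pi^{-c}e^{-|w|^2}$. It is
invariant under unitary maps, and an orthogonal projection carries it to the standard
Gaussian measure of the image. Polar coordinates give
\begin{equation}\label{eq:gamma}
 \pi^{-c}\int_{\C^c}|w|^{2k}e^{-|w|^2}\,dw=\frac{\Gamma(c+k)}{\Gamma(c)}=[c]_k
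 \qquad(k\in\Z_{\ge0}).
\end{equation}
For polynomials put $(P,P')=\int P\,\overline{P'}\,d\mu$ and $\|P\|^2=(P,P)$. Distinct
monomials are orthogonal, and $\|v^\alpha\|^2=\alpha!$ by \eqref{eq:gamma}. Therefore
differentiation with respect to a coordinate is adjoint to multiplication by it.

\begin{lemma}\label{lem:ratio}
If $F$ and $H$ are relative invariants and $F$ has real coefficients, then
\[
 F(\partial)(FH)=\frac{\|FH\|^2}{\|H\|^2}\,H .
\]
\end{lemma}

\begin{proof}
Put $R=F(\partial)(FH)$. By \eqref{eq:chain} with $P=FH$, the polynomial $R$ transforms by
the character of $H$. So $R/H$ is constant on the dense orbit, that is, $R=\lambda H$ with
$\lambda\in\C$. By adjointness, $\lambda\|H\|^2=(R,H)=(FH,FH)$.
\end{proof}

\section{Relative invariants}\label{sec:inv}

For $p<q$, let $Q^{(p,q)}$ be the part of $Q$ with vertices $p,\dots,q$. For
$v\in\Rep(Q,\un)$ we form a block matrix $Y_{(p,q)}(v)$. Its block rows are indexed by the
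sinks $\nu$ of $Q^{(p,q)}$ and its block columns by the sources $\tau$, both in increasing
order. The $(\nu,\tau)$ block is the product of the matrices of $v$ along the oriented path
from $\tau$ to $\nu$, and is zero if there is no such path.

Define integers $d_a=d_a^{(p,q)}$ by $d_p=n_p$ and
\begin{equation}\label{eq:d}
 d_{a+1}=\begin{cases}
  d_a&\text{if }\delta(a+1)=\delta(a),\\
  n_{a+1}-d_a&\text{if }\delta(a+1)\ne\delta(a)
 \end{cases}
 \qquad(p\le a<q-1),
\end{equation}
and put $d_a=0$ if $a<p$ or $a\ge q$. Let $I_{\un}(Q)$ be the set of pairs $(p,q)$ such that
\begin{equation}\label{eq:I}
 d_a<n_{a+1}\quad(p\le a<q-1),\qquad d_{q-1}=n_q .
\end{equation}
When the $d_a$ are written out as alternating sums, these are the conditions (I1)--(I4) of
\cite[\S2]{Sugiyama}. They imply
\[
 0\le d_a\le c_a:=\min(n_a,n_{a+1}).
\]
The equality in \eqref{eq:I} says that $Y_{(p,q)}(v)$ is square, and we put
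\[
 f_{(p,q)}(v)=\det Y_{(p,q)}(v)\qquad\bigl((p,q)\in I_{\un}(Q)\bigr).
\]
This polynomial has integer coefficients and transforms by the character
$\prod_\nu\det g_\nu\prod_\tau\det g_\tau^{-1}$. In particular $|f_{(p,q)}|$ is invariant
under $U(\un)=\prod_tU(n_t)$. By Abeasis~\cite{Abeasis}, the $f_{(p,q)}$ are exactly the
fundamental relative invariants, that is, the irreducible ones up to scalars.

\begin{example}\label{ex:1}
Take $\un=(1,2,3,2,1)$ and
\[
 Q:\quad\vt{1}\longrightarrow\vt{2}\longleftarrow\vt{3}\longrightarrow\vt{4}
 \longleftarrow\vt{5}.
\]
Then $I_{\un}(Q)=\{(1,4),(2,5)\}$, with $d^{(1,4)}=(1,1,2,0)$, $d^{(2,5)}=(0,2,1,1)$ and
\[
 Y_{(1,4)}=\begin{pmatrix}X_{2,1}&X_{2,3}\\0&X_{4,3}\end{pmatrix},\qquad
 Y_{(2,5)}=\begin{pmatrix}X_{2,3}&0\\X_{4,3}&X_{4,5}\end{pmatrix}.
\]
\end{example}

\section{$b$-Functions of several variables}\label{sec:statement}

Number the elements of $I_{\un}(Q)$ from $1$ to $l$, and write $f_i$ and $d_a^{(i)}$ for
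the data of the $i$-th pair. The affine variety $\Omega_i=\{f_i\ne0\}$ has a dense orbit,
and the invariants of a reductive group separate closed orbits. Hence $\Omega_i$ has exactly
one closed orbit $\mathcal O^{(i)}$ (see \cite[Lemma~1.4]{Gyoja}). The \emph{rank parameter}
$N^{(i)}_{a,a+1}$ is the rank of $X_{h(a),t(a)}$ on this orbit. Sugiyama's rule
\cite[\S5]{Sugiyama} is the following.

\begin{itemize}
\item[$1^\circ$] For an arrow $a$, list the linear forms $s_i+n_{a+1}-j+1$ with
 $1\le i\le l$ and $1\le j\le N^{(i)}_{a,a+1}$. Merge all the forms
 $s_{i_1}+\alpha,\dots,s_{i_t}+\alpha$ having a given constant term $\alpha$ into
 $s_{i_1}+\dots+s_{i_t}+\alpha$.
\item[$2^\circ$] Do this for each arrow separately.
\item[$3^\circ$] Multiply together the expressions
 $[s_{i_1}+\dots+s_{i_t}+\alpha]_{m_{i_1}+\dots+m_{i_t}}$, one for each resulting form.
\end{itemize}

\begin{theorem}[Sugiyama]\label{thm:main}
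Let the orientation of $Q$ and the dimension vector $\un$ be arbitrary, and put
$\sigma_{a,j}(\us)=\sum_{i\,:\,j\le d_a^{(i)}}s_i$. For every $\um\in\Z_{\ge0}^l$, the
identity \eqref{eq:defb} holds with
\begin{equation}\label{eq:main}
 b_{\um}(\us)=\prod_{a=1}^{r-1}\prod_{j=1}^{c_a}
 \bigl[\sigma_{a,j}(\us)+n_{a+1}-j+1\bigr]_{\sigma_{a,j}(\um)} .
\end{equation}
Moreover $N^{(i)}_{a,a+1}=d_a^{(i)}$ for all $i$ and $a$, so that \eqref{eq:main} is the
result of the rule $1^\circ$--$3^\circ$.
\end{theorem}

Taking $m_i=1$, $s_i=s$ and all other entries zero, we recover the formula in one variable
of \cite[\S3]{Sugiyama}:
\[
 b_{(p,q)}(s)=\prod_{a=p}^{q-1}\prod_{j=1}^{d_a}(s+n_{a+1}-j+1).
\]

To read \eqref{eq:main} graphically, draw a column of $n_t$ dots for each vertex $t$. Let
the edge $(a,j)$ join the $j$-th dots of the columns $a$ and $a+1$, counted from the bottom
if $\delta(a)=1$ and from the top if $\delta(a)=-1$. The edges with $j\le d_a^{(i)}$ form
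the \emph{exact lace diagram} of $f_i$. Thus $\sigma_{a,j}$ records which diagrams contain
the edge $(a,j)$.

\begin{example}
For $(f_1,f_2)=(f_{(1,4)},f_{(2,5)})$ in Example~\ref{ex:1}, the two diagrams share the
edges $(2,1)$ and $(3,1)$. Arrow by arrow, \eqref{eq:main} gives
\begin{align*}
 b_{\um}(\us)={}&[s_1+2]_{m_1}\times[s_1+s_2+3]_{m_1+m_2}[s_2+2]_{m_2}\\
 &\times[s_1+s_2+2]_{m_1+m_2}[s_1+1]_{m_1}\times[s_2+1]_{m_2}.
\end{align*}
\end{example}

\section{Triangular representations}\label{sec:tri}

For $v\in\Rep(Q,\un)$, define $M_a=M_a(v)\in M(n_{a+1},n_a)$ by
\[
 M_a=X_{a+1,a}\quad\text{if }\delta(a)=1,\qquad
 M_a=X_{a,a+1}^*\quad\text{if }\delta(a)=-1 .
\]
In both cases $M_a(u^{-1}\cdot v)=u_{a+1}^*M_a(v)\,u_a$ for $u\in U(\un)$. The
\emph{$a$-order} on the coordinates of $\C^{n_a}$ and of $\C^{n_{a+1}}$ is the usual order
if $\delta(a)=1$, and the reverse order if $\delta(a)=-1$. Rows and columns of $M_a$ are
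always counted in the $a$-order. On $\C^{n_{a+1}}$, the $a$-order and the $(a+1)$-order
agree if $\delta(a+1)=\delta(a)$, and are opposite otherwise.

\begin{definition}
We call $v$ \emph{triangular} if, for each $a$, the $(i,j)$ entry of $M_a$ vanishes for
$i>j$ and the diagonal entries are real and non-negative. These diagonal entries
$z_{a,j}$ $(1\le j\le c_a)$ are the \emph{pivots} of $v$.
\end{definition}

Any $v$ is made triangular by an element $u\in U(\un)$, which we construct from left to
right. Put $u_1=E$. Given $u_a$, let $w_{a,1},\dots,w_{a,n_a}$ be the columns of $M_au_a$ in
the $a$-order. Apply the Gram--Schmidt process to them to get an orthonormal basis
$e_1,\dots,e_{n_{a+1}}$ of $\C^{n_{a+1}}$. (If $j>n_a$, or if $w_{a,j}$ lies in the span of
$e_1,\dots,e_{j-1}$, use at step $j$ the first standard basis vector outside that span.) Let
$u_{a+1}$ have the columns $e_1,\dots,e_{n_{a+1}}$ in the $a$-order. The $(i,j)$ entry of
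$u_{a+1}^*M_au_a$ is $e_i^*w_{a,j}$. Hence $u^{-1}\cdot v$ is triangular, and its pivots are
\begin{equation}\label{eq:pivot}
 z_{a,j}(v)=\text{the length of the projection of $w_{a,j}$ to }
 \langle e_1,\dots,e_{j-1}\rangle^{\perp}.
\end{equation}
All these are measurable functions of $v$.

\begin{lemma}\label{lem:moments}
For any integers $k_{a,j}\ge0$ $(1\le a<r,\ 1\le j\le c_a)$,
\[
 \int\prod_{a,j}z_{a,j}(v)^{2k_{a,j}}\,d\mu(v)=\prod_{a,j}\,[n_{a+1}-j+1]_{k_{a,j}} .
\]
\end{lemma}

\begin{proof}
Under $\mu$, the $M_a$ are independent standard Gaussian matrices. The unitary matrix $u_a$
depends only on $M_1,\dots,M_{a-1}$. When these are fixed, $M_au_a$ is therefore again
standard Gaussian. It follows that all the $w_{a,j}$ are independent standard Gaussian
vectors.

The subspace in \eqref{eq:pivot} has dimension $n_{a+1}-j+1$ and depends only on
$w_{a,1},\dots,w_{a,j-1}$. By \eqref{eq:gamma}, the integral of $z_{a,j}^{2k}$ over
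$w_{a,j}$ equals $[n_{a+1}-j+1]_k$, whatever these earlier vectors are. Now integrate, for
each $a$, over $w_{a,c_a},\dots,w_{a,1}$ in this order.
\end{proof}

\begin{lemma}\label{lem:product}
For $(p,q)\in I_{\un}(Q)$ and every triangular $v$,
\[
 |f_{(p,q)}(v)|=\prod_{a=p}^{q-1}\prod_{j=1}^{d_a}z_{a,j}.
\]
\end{lemma}

\begin{proof}
For $p\le a<q$, put $Y_a=Y_{(a,q)}(v)$ if $\delta(a)=1$, and $Y_a=Y_{(a,q)}(v)^*$ if
$\delta(a)=-1$. In both cases the first block column of $Y_a$ belongs to the vertex $a$. By
the definition of the block matrices, $Y_{q-1}=M_{q-1}$, and for $a<q-1$
\[
 Y_a=Y_{a+1}\begin{pmatrix}M_a&0\\0&E\end{pmatrix}
 \qquad\text{or}\qquad
 Y_a=\left(\begin{array}{c|c}\begin{matrix}M_a\\0\end{matrix}&Y_{a+1}^*\end{array}\right),
\]
according as $\delta(a+1)=\delta(a)$ or not.

Let $Z_a$ be obtained from $Y_a$ by deleting, in the first block column, all but the first
$d_a$ columns in the $a$-order. The first $d_a$ columns of $M_a$ vanish outside the first
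$d_a$ rows, where they form a triangular matrix $T_a$ with diagonal
$z_{a,1},\dots,z_{a,d_a}$. Since $d_{q-1}=n_q$, we have $Z_{q-1}=T_{q-1}$. In the two cases
above we get, up to the order of rows and columns,
\[
 Z_a=Z_{a+1}\begin{pmatrix}T_a&0\\0&E\end{pmatrix}
 \qquad\text{or}\qquad
 Z_a=\begin{pmatrix}T_a&*\\0&Z_{a+1}^*\end{pmatrix}.
\]
Indeed, in the first case only the first $d_a=d_{a+1}$ coordinates of $\C^{n_{a+1}}$ take
part in the product, and the two orders agree. In the second case the rows of $M_a$ outside
$T_a$ are the last $n_{a+1}-d_a=d_{a+1}$ in the $a$-order, which are the first $d_{a+1}$ in
the $(a+1)$-order.

By descending induction, $Z_a$ is square and $|\det Z_a|=\det T_a\cdots\det T_{q-1}$.
Finally $Z_p=Y_p$, because $d_p=n_p$.
\end{proof}

\begin{example}
For a triangular $v$ in Example~\ref{ex:1}, the matrices $Y_{(1,4)}$ and $Y_{(2,5)}$ are
\[
 \left(\begin{array}{c|ccc}
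 z_{1,1}&0&z_{2,2}&*\\ 0&0&0&z_{2,1}\\ \hline
 0&z_{3,1}&*&*\\ 0&0&z_{3,2}&*
 \end{array}\right),\qquad
 \left(\begin{array}{ccc|c}
 0&z_{2,2}&*&0\\ 0&0&z_{2,1}&0\\ \hline
 z_{3,1}&*&*&*\\ 0&z_{3,2}&*&z_{4,1}
 \end{array}\right).
\]
Up to sign, their determinants are $z_{1,1}z_{2,1}z_{3,1}z_{3,2}$ and
$z_{2,1}z_{2,2}z_{3,1}z_{4,1}$. The common factors $z_{2,1}$ and $z_{3,1}$ correspond to the
two shared edges.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

{\bf Step (I): the $b$-function.}
Since $|f_i|$ is invariant under $U(\un)$, Lemma~\ref{lem:product} gives
\[
 |\uf^{\uk}(v)|=\prod_{a,j}z_{a,j}(v)^{\sigma_{a,j}(\uk)}
\]
for all $v\in\Rep(Q,\un)$ and $\uk\in\Z_{\ge0}^l$. By Lemma~\ref{lem:moments},
\[
 \|\uf^{\uk}\|^2=\prod_{a,j}\,[n_{a+1}-j+1]_{\sigma_{a,j}(\uk)} .
\]
Apply Lemma~\ref{lem:ratio} with $F=\uf^{\um}$ and $H=\uf^{\uk}$. As $\sigma_{a,j}$ is
linear and $[x]_{k+m}/[x]_k=[x+k]_m$, we obtain \eqref{eq:defb}, with the polynomial
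\eqref{eq:main}, at every point $\us=\uk\in\Z_{\ge0}^l$. By the product rule,
$\uf^{-\us}\cdot\uf^{\um}(\partial)\uf^{\us+\um}$ is a polynomial in $\us$ whose
coefficients are rational functions of $v$. It agrees with \eqref{eq:main} on
$\Z_{\ge0}^l$, hence for all $\us$.

\bigskip
\noindent
{\bf Step (II): the rank parameters.}
Fix $i$ and write $d_a=d_a^{(i)}$. If $v\in\Omega_i$, then $z_{a,j}(v)\ne0$ for $j\le d_a$
by Lemma~\ref{lem:product}. Hence $\rank M_a\ge d_a$ everywhere on $\Omega_i$.

Consider the triangular representation with $z_{a,j}=1$ for $j\le d_a$ and all other entries
zero. By the same lemma it belongs to the set
\[
 \{v\in\Omega_i\,;\ \rank M_a(v)\le d_a\text{ for all }a\}.
\]
This set is thus non-empty, and it is $GL(\un)$-stable and closed in $\Omega_i$. An orbit of
least dimension in it is closed in $\Omega_i$, and so equals $\mathcal O^{(i)}$. Therefore
$N^{(i)}_{a,a+1}=d_a$. \qed

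\end{document}
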